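\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\tF}{\widetilde F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The Cartan description of partial AHS-structures]{A short proof of the Cartan
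  description\\ of partial AHS-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  By a theorem of \v Cap and Wasilewicz, an AHS-structure along an involutive
  distribution comes from a normal partial Cartan geometry, and morphisms of such
  structures lift uniquely to these geometries. We give a short proof of both
  statements, including their algebraic part. The lift of a morphism is obtained
  directly as a cotangent lift. The vanishing of Lie algebra cohomology, usually
  taken from Kostant's theorem, is deduced from one identity at a lowest root vector,
  without any classification.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Conformal, almost quaternionic and almost Grassmannian structures are examples of
AHS-structures, the first order structures attached to $|1|$-gradings of simple Lie
algebras. They carry no preferred linear connection, but they do determine a normal
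Cartan connection on a larger principal bundle. This goes back to E.\ Cartan in the
conformal case. It was proved for torsion-free AHS-structures in \cite{Ochiai}, and
without restriction on the torsion in \cite{Tanaka} and \cite{AHS2}.

In \cite{CW}, A.\ \v Cap and M.A.\ Wasilewicz replace the tangent bundle by an
involutive distribution $F\subset TM$, which leads to \textit{partial} AHS-structures
and Cartan geometries. Their main result consists of the existence theorem in \S 2.7
and the uniqueness theorem in \S 2.8 of that article. For existence, they prolong the
structure as in \cite{AHS2}. For uniqueness, they lift a morphism by choosing
equivariant sections, and then correct this lift by a gauge transformation. Both
proofs depend on the vanishing of the cohomology $H^1(\fg_{-1},\fg)$ in positive
homogeneity, which is quoted as a consequence of Kostant's theorem \cite{Kostant}.

For $F=TM$, it is known how to avoid the prolongation. One extends the structure
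group, picks some Cartan connection and normalizes it, see Section 3.1 of
\cite{book}, the article \cite{Cap}, and the computation of the Rho tensor in Section
4 of \cite{Weyl}. These are the shortest constructions we know of. The uniqueness
proofs in \cite{book} and \cite{Cap} still correct a chosen lift by gauge
transformations, and they need the same cohomological input.

\medskip

This article proves the full result of \cite{CW} without prolongation, gauge
corrections or Kostant's theorem. Everything is organized around one scalar component
$\chi\circ\omega$ of a partial Cartan connection $\omega$, essentially the trace of
its $\fg_0$-part. Uniqueness then splits into two independent statements. First, a
morphism of the underlying structures has exactly one lift that preserves
$\chi\circ\omega$, namely its cotangent lift. This involves neither curvature nor
cohomology. Second, a normal $\omega$ is determined by $\chi\circ\omega$ and the
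soldering form. As for the Levi-Civita connection, this amounts to injectivity of a
linear map, which we verify by hand. The case $F=TM$ is not used, but is reproved
along the way.

Several ingredients are taken from earlier work. The existence proof adapts the
method of \cite{Weyl} and \cite{book} mentioned above. The cotangent model of the
Cartan bundle is a form of the description by connections on a bundle of scales, due
to \v Cap and Slov\'ak \cite[Theorem 3.12]{Weyl}. There it is derived with the
equivalence theorem already at hand, while here it serves to prove that theorem. The
algebraic statements are classical, see \cite{KN} and Propositions 4.2, 7.1 and 7.3
of \cite{Ochiai}, and the adjointness argument is Kostant's. The idea of evaluating
elements of a prolongation on the cone of highest weight vectors occurs in the work
of Hwang and Mok \cite{HM}. Our contribution is the direct proof of Lemma
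\ref{lem2.2} and the resulting short route to uniqueness.

Section \ref{2} contains the algebra. Section \ref{3} gives the geometric definitions
and proves existence in Theorem \ref{thm3.3} and uniqueness in Theorem \ref{thm3.5}.
Corollary \ref{cor3.5} puts the result into a functorial form that involves no
choices.

\section{AHS-pairs and their normalization condition}\label{2}

\subsection{AHS-pairs}\label{2.1}
Let $G$ be a Lie group with simple Lie algebra $\fg$, and let
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a nontrivial Lie algebra grading. Put
$V:=\fg_{-1}$, $n:=\dim(V)$, $\fg^i:=\bigoplus_{j\geq i}\fg_j$ and $\fp:=\fg^0$. Let
$P$ be an open subgroup of the normalizer of $\fp$ in $G$, and let $G_0\subset P$ be
the subgroup preserving the grading. Then $(h,Z)\mapsto h\exp(Z)$ is a diffeomorphism
$G_0\times\fg_1\to P$, and $P_+:=\exp(\fg_1)$ is a normal subgroup with quotient
$G_0$, see Theorem 3.1.3 of \cite{book}. We let $P$ act on $V$ via $V\cong\fg/\fp$.

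\begin{definition}\label{def2.1}
  The \textit{projective gradings} are those of $\mathfrak{sl}(m+1,\KK)$, for
  $\KK\in\{\RR,\CC\}$ and $m\geq 1$, in which $V=\KK^m$ and $\fg_0=\gl(m,\KK)$. We
  call $(G,P)$ an \textit{AHS-pair} if its grading is not isomorphic to one of these.
\end{definition}

Since all derivations of $\fg$ are inner, there is a unique $E\in\fg_0$ such that
$\ad(E)$ is multiplication by $i$ on $\fg_i$. The Killing form $B$ identifies $\fg_1$
with $V^*$. We define
$$
\chi:=B(E,\cdot)\in\fg^*,\qquad \fp':=\fp\cap\ker(\chi).
$$
The functional $\chi$ vanishes on $\fg_{\pm1}$. It is $G_0$-invariant, because $G_0$
fixes $E$. For $Z\in\fg_1$, $X\in V$ and $A\in\fg$, invariance of $B$ and
$\Ad(\exp(Z))E=E-Z$ give
\begin{equation}\label{chi}
  \chi([Z,X])=B(Z,X),\qquad \chi(\Ad(\exp(-Z))A)=\chi(A)-B(Z,A_{-1}).
\end{equation}
In particular, $\fp'$ is a graded, $P$-invariant subspace of $\fg$.

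If $W\subset\fg_i$ is a nonzero $\fg_0$-submodule with $[V,W]=0$, then
$W+[\fg_1,W]+[\fg_1,[\fg_1,W]]$ is an ideal of $\fg$, which forces $W=V$. Hence $V$
is irreducible, and no nonzero element of $\fp$ commutes with $V$. The same argument
applies over $\CC$. We may thus view $\fg_0$ as a subalgebra of $\gl(V)$ and write
$AX$ for $[A,X]$ if $A\in\fg_0$ and $X\in V$.

Writing $L$ for spaces of linear maps, define
$\partial:L(V,\fg)\to L(\Lambda^2V,\fg)$ and
$\partial^*:L(\Lambda^2V,\fg)\to L(V,\fg)$ by
\begin{align*}
  \partial\psi(X,Y)&:=[X,\psi(Y)]-[Y,\psi(X)],\\
  \partial^*\varphi(X)&:=\textstyle\sum_i[Z^i,\varphi(X_i,X)],
\end{align*}
where $\{X_i\}$ and $\{Z^i\}$ are dual bases of $V$ and $\fg_1$. The map $\partial$
is $G_0$-equivariant and lowers the degree of the values by one. The map $\partial^*$
raises this degree by one, and it is $P$-equivariant because $\fg/\fp$ and $\fg_1$
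are dual $P$-modules.

\subsection{An injectivity lemma}\label{2.2}
Apart from the basics on roots and $\mathfrak{sl}_2$-modules, we need one fact on
root systems, see \cite[Ch.~VI, \S 1.8, Proposition 25]{Bourbaki}: If $\mu$ is the
highest root of a complex simple Lie algebra and $H$ is its coroot, then
$\alpha(H)\in\{0,1\}$ for all positive roots $\alpha\neq\mu$. In the following lemma,
all notions from \S\ref{2.1} are understood over $\CC$.

\begin{lemma}\label{lem2.2}
  Let $\fg$ be a complex simple $|1|$-graded Lie algebra. If there is a nonzero
  $\psi\in L(V,\fp')$ with $\partial\psi=0$, then $\fg_0=\gl(V)$.
\end{lemma}
\begin{proof}
Both graded components of $\psi$ lie in $\ker(\partial)$, so we may assume that
$\psi$ has values either in $\fg_1$ or in $\fg_0\cap\ker(\chi)$.

\textbf{Values in $\fg_1$}: Put $b(X,Y):=B(\psi(X),Y)$. Pairing $\partial\psi=0$ with
$A\in\fg_0$ gives $b(Y,AX)=b(X,AY)$. Taking $A=E$ shows that $b$ is symmetric, so all
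elements of $\fg_0$ are self-adjoint for $b$. The null space of $b$ is therefore a
proper submodule of $V$ and hence zero. A commutator of self-adjoint maps is
skew-adjoint, so $\fg_0$ is abelian. Irreducibility now gives $\dim(V)=1$ and
$\fg_0=\gl(V)$.

\textbf{Values in $\fg_0\cap\ker(\chi)$}: Choose a Cartan subalgebra $\fh$ containing
$E$ and an ordering for which the roots of $\fg_1$ are positive. Let $Z\in\fg_1$ and
$X\in V$ be root vectors for $\mu$ and $-\mu$ with $[Z,X]=H$. By the fact quoted
above, the eigenvalues of $\ad(H)$ lie in $\{-1,0,1\}$ on $\fg_0$ and in
$\{-2,-1,0\}$ on $V$, and the eigenspace for $-2$ is $\CC X$.

Let $\fn$ be the sum of the positive root spaces in $\fg_0$, and let $\fu\subset\fn$
be the $1$-eigenspace of $\ad(H)$ in $\fg_0$. Then $\fu$ is abelian, and
$N\mapsto NX$ is injective on $\fu$ by $\mathfrak{sl}_2$-theory. The remaining root
vectors in $\fn$ commute with $H$, so they act nilpotently on $\CC X$ and thus kill
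$X$. As $X$ is a lowest weight vector of the irreducible module $V$, it follows that
\begin{equation}\label{Vdec}
  V=\CC X\oplus\fu X\oplus\fu\fu X,
\end{equation}
where $H$ acts on the three summands by $-2$, $-1$ and $0$.

The maps $\psi$ under consideration form a $\fg_0$-module, so we may take $\psi$ to
be a weight vector killed by $\fn$. This means that $\psi(NY)=[N,\psi(Y)]$ for
$N\in\fn$ and $Y\in V$. By \eqref{Vdec}, $A:=\psi(X)$ is nonzero. It is a weight
vector, so $[H,A]=jA$ with $j\in\{-1,0,1\}$. The equation $\partial\psi(X,NX)=0$
reads $[N,A]X=ANX$, that is
\begin{equation}\label{key}
  NAX=2ANX\qquad\text{for all }N\in\fn.
\end{equation}

If $j=-1$, then $AX=0$, and $A$ is a root vector for a root $-\alpha$ with
$\alpha(H)=1$. For a root vector $N$ of $\alpha$, \eqref{key} gives $[N,A]X=0$. This
is impossible, since $[N,A]$ is a nonzero multiple of the coroot of $\alpha$, and
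$\alpha$ is not orthogonal to $\mu$.

If $j=0$, then $AX=2aX$ for some $a\in\CC$, and \eqref{key} shows that $A':=A+aH$
kills $X$ and $\fu X$. For $N\in\fu$, the element $[A',N]\in\fu$ therefore kills $X$,
so it is zero. Now \eqref{Vdec} gives $A'=0$, so $A$ is a nonzero multiple of $H$.
This is impossible, since $\chi(A)=0$ while $\chi(H)=B(Z,X)\neq0$.

Thus $j=1$, so $A\in\fu$ and $AX\neq0$. Any root vector $N\in\fn$ kills $X$ or
commutes with $A$, and in both cases \eqref{key} gives $NAX=0$. So $AX$ is a highest
weight vector of $V$, and its eigenvalue $-1$ is the largest eigenvalue of $H$ on
$V$. Hence $V=\CC X\oplus\fu X$. Now both $H-E$ and the $(-1)$-eigenspace of $\ad(H)$
in $\fg_0$ map $V$ to $\CC X$. They span a space of dimension $1+\dim(\fu)=\dim(V)$,
so $\fg_0$ contains $V^*\otimes X$. But $\{Y\in V:V^*\otimes Y\subset\fg_0\}$ is a
submodule of $V$, and we conclude that $\fg_0=\gl(V)$.
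\end{proof}

\subsection{The normalization condition}\label{2.3}
The lemma will be used only through the following map $Q$.

\begin{prop}\label{prop2.3}
  For any AHS-pair there is a $G_0$-equivariant linear map
  $Q:L(\Lambda^2V,\fg)\to L(V,\fp')$ which raises the degree of the values by one and
  satisfies
  $$
  \ker(Q)=\ker(\partial^*),\qquad Q(\partial\psi)=\psi\quad\text{for all }
  \psi\in L(V,\fp').
  $$
\end{prop}
\begin{proof}
We show that $\partial$ maps $L(V,\fp')$ isomorphically onto a complement of
$\ker(\partial^*)$. The two displayed conditions then define $Q$, and the other
properties are inherited from $\partial$ and $\partial^*$.

\textbf{Step 1: The image is a complement}: For $Z\in\fg_1$, the map $\ad(Z)|_V$ lies
in $\ker(\partial)$ by the Jacobi identity. By \eqref{chi}, every functional on $V$
has the form $\chi\circ\ad(Z)|_V$. Since $\partial$ also kills $L(V,V)$, we get
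$\partial(L(V,\fp'))=\im(\partial)$.

To see that $\im(\partial)$ is complementary to $\ker(\partial^*)$, we may
complexify. Given a Cartan subalgebra containing $E$, there is a compact real form
whose conjugation $\sigma$ exchanges opposite root spaces, see the proof of Theorem
6.11 in \cite{Knapp}. Then $-B(\cdot,\sigma\,\cdot)$ is a Hermitian inner product. If
the basis $\{X_i\}$ is orthonormal, then $Z^i=-\sigma X_i$, and $\ad(Z^i)$ is the
adjoint of $\ad(X_i)$. Thus
$$
\textstyle\sum_{i<j}\langle\partial\psi(X_i,X_j),\varphi(X_i,X_j)\rangle
=\sum_j\langle\psi(X_j),\partial^*\varphi(X_j)\rangle,
$$
so $\ker(\partial^*)=\im(\partial)^\perp$.

\textbf{Step 2: Injectivity}: Suppose that $0\neq\psi\in L(V,\fp')$ and
$\partial\psi=0$. If the complexification of $\fg$ is simple, we apply Lemma
\ref{lem2.2} to it and get $\fg_0=\gl_\RR(V)$. Otherwise $\fg$ is itself a complex
simple Lie algebra. Then $[Y,\psi(iX)]=[iX,\psi(Y)]=[Y,i\psi(X)]$ for all $X,Y\in V$,
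so $\psi$ is complex linear. Since $\chi$ is twice the real part of its complex
counterpart, the latter also vanishes on $\psi(V)$, and the lemma gives
$\fg_0=\gl_\CC(V)$.

So $\fg_0=\gl_\KK(V)$ for $\KK=\RR$ or $\CC$, and $\fg_1$ is the $\KK$-dual of $V$.
Equivariance of the bracket forces $[[Z,X],Y]=aZ(X)Y+bZ(Y)X$ for constants
$a,b\in\KK$. The left side is symmetric in $X$ and $Y$ and not identically zero, so
after rescaling the duality we may take $a=b=1$. Thus $\KK$ and $\dim(V)$ determine
the graded Lie algebra $\fg$. It must therefore be projective, contrary to Definition
\ref{def2.1}.
\end{proof}

\section{The Cartan description}\label{3}

\subsection{Partial $G_0$-structures and partial Cartan geometries}\label{3.1}
We recall the setting of \cite{CW}. Let $F\subset TM$ be an involutive distribution
of rank $n$. On the total space of any principal bundle over $M$, we denote by $\tF$
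the preimage of $F$, by $r^g$ the principal action and by $\zeta_A$ the fundamental
vector fields. A \textit{partial $k$-form} is a smooth section of $\Lambda^k\tF^*$,
possibly with values in a vector space. Since $\tF$ is involutive, the usual formula
defines an exterior derivative on partial forms. It commutes with pullback along any
map whose derivative sends one such distribution into another.

\begin{definition}\label{def3.1}
  (1) A \textit{partial $G_0$-structure} on $(M,F)$ is a principal $G_0$-bundle
  $\cG_0\to M$ with an equivariant $V$-valued partial one-form $\theta$ whose kernel
  at each point is the vertical subspace.

  (2) A \textit{partial Cartan geometry} of type $(G,P)$ on $(M,F)$ is a principal
  $P$-bundle $\cG\to M$ with a \textit{partial Cartan connection}. This is a
  $\fg$-valued partial one-form $\omega$ such that
  $(r^g)^*\omega=\Ad(g^{-1})\circ\omega$ for $g\in P$, $\omega(\zeta_A)=A$ for
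  $A\in\fp$, and each $\omega(u):\tF_u\to\fg$ is bijective.

  (3) In both cases, a \textit{morphism} from an object over $(M^1,F^1)$ to one over
  $(M^2,F^2)$ is a homomorphism of principal bundles whose base map sends $F^1$ into
  $F^2$ and which pulls back the second form to the first.
\end{definition}

The base map of a morphism automatically induces isomorphisms between the fibers of
$F^1$ and $F^2$, but $M^1$ and $M^2$ may have different dimensions. Given the first
two conditions in (2), the third just says that the $V$-component $\omega_{-1}$ is
onto at each point. This component is horizontal and $P_+$-invariant. Denoting by
$q:\cG\to\cG_0:=\cG/P_+$ the projection, we therefore have $\omega_{-1}=q^*\theta$
for a unique partial $G_0$-structure $(\cG_0,\theta)$, the \textit{underlying
  structure} of $(\cG,\omega)$.

\subsection{Curvature and normality}\label{3.2}
The curvature of $\omega$ is the partial two-form
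$K(\xi,\eta):=d\omega(\xi,\eta)+[\omega(\xi),\omega(\eta)]$. It is equivariant, and
it is horizontal because equivariance of $\omega$ differentiates to
$d\omega(\zeta_A,\cdot)=-\ad(A)\circ\omega$. Hence
$K(\xi,\eta)=\kappa(\omega_{-1}(\xi),\omega_{-1}(\eta))$ for a $P$-equivariant
\textit{curvature function} $\kappa:\cG\to L(\Lambda^2V,\fg)$. One calls $\omega$
\textit{normal} if $\partial^*\kappa=0$. From now on $(G,P)$ is an AHS-pair, so this
is equivalent to $Q\kappa=0$.

\begin{lemma}\label{lem3.2}
  Let $\omega$ and $\hat\omega$ be partial Cartan connections on $\cG$ with curvature
  functions $\kappa$ and $\hat\kappa$.

  (1) If $\hat\omega=\omega+\psi\circ\omega_{-1}$ for a function
  $\psi:\cG\to L(V,\fp'\cap\fg^i)$, where $i\in\{0,1\}$, then
  $Q\hat\kappa-Q\kappa-\psi$ has values in $L(V,\fg^{i+1})$.

  (2) If both connections are normal, $\hat\omega_{-1}=\omega_{-1}$ and
  $\chi\circ\hat\omega=\chi\circ\omega$, then $\hat\omega=\omega$.
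\end{lemma}
\begin{proof}
(1) For $\beta:=\psi\circ\omega_{-1}$, the difference of the curvatures maps
$(\xi,\eta)$ to
$$
d\beta(\xi,\eta)+[\beta(\xi),\beta(\eta)]+[\omega(\xi),\beta(\eta)]
-[\omega(\eta),\beta(\xi)].
$$
Since $\beta$ has values in the ideal $\fg^i$ of $\fp$, this is congruent to
$\partial\psi(\omega_{-1}(\xi),\omega_{-1}(\eta))$ modulo $\fg^i$. So
$\hat\kappa-\kappa-\partial\psi$ has values in $L(\Lambda^2V,\fg^i)$, and we apply
$Q$.

(2) The difference $\hat\omega-\omega$ is horizontal and $\fp'$-valued, so it has the
form in (1) with $i=0$. As $Q\hat\kappa=Q\kappa=0$, part (1) shows that $\psi$ has
values in $L(V,\fg^1)$. Using (1) again with $i=1$ gives $\psi=0$.
\end{proof}

\subsection{Existence}\label{3.3}
The same lemma tells us how to normalize: we subtract $Q\kappa$ twice.

\begin{thm}\label{thm3.3}
  Let $(G,P)$ be an AHS-pair. Every partial $G_0$-structure $(\cG_0\to M,\theta)$ on
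  $(M,F)$ underlies a normal partial Cartan geometry of type $(G,P)$.
\end{thm}
\begin{proof}
Put $\cG:=\cG_0\times_{G_0}P$. Then $\cG/P_+=\cG_0$, and we also view $\cG_0$ as a
subbundle of $\cG$ via $u_0\mapsto[u_0,e]$. Let $\gamma$ be the restriction to $\tF$
of a principal connection form on $\cG_0$. On $\cG_0\times P$ consider the partial
one-form
$$
\Ad(g^{-1})\circ(\theta+\gamma)+g^{-1}dg,
$$
where $g^{-1}dg$ is the Maurer--Cartan form of $P$. It is invariant and horizontal
for the $G_0$-action $(u_0,g)\cdot h=(u_0\cdot h,h^{-1}g)$, so it descends to a
partial one-form $\omega$ on $\cG$. The formula shows that $\omega$ is
$P$-equivariant, that $\omega(\zeta_A)=A$ for $A\in\fp$, and that
$\omega_{-1}=q^*\theta$. So $\omega$ is a partial Cartan connection inducing
$\theta$.

Suppose that $Q\kappa|_{\cG_0}$ has values in $L(V,\fp'\cap\fg^i)$, which is
automatic for $i=0$. This space is a $P$-module, so the $G_0$-equivariant function
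$-Q\kappa|_{\cG_0}$ extends to a smooth $P$-equivariant function
$\psi:\cG\to L(V,\fp'\cap\fg^i)$. Then $\hat\omega:=\omega+\psi\circ\omega_{-1}$ is
again a partial Cartan connection inducing $\theta$. By part (1) of Lemma
\ref{lem3.2}, $Q\hat\kappa|_{\cG_0}$ has values in $L(V,\fp'\cap\fg^{i+1})$. Doing
this for $i=0$ and then for $i=1$, we reach a connection for which $\partial^*\kappa$
vanishes on $\cG_0$. By $P$-equivariance, it vanishes on all of $\cG$.
\end{proof}

\subsection{The cotangent model of the Cartan bundle}\label{3.4}
For a partial $G_0$-structure $(\cG_0\to M,\theta)$, consider the affine subbundle
$\pi:\cS\to\cG_0$ of $\tF^*\to\cG_0$ with fibers
$$
\cS_{u_0}:=\{\ell\in\tF_{u_0}^*:\ell(\zeta_A(u_0))=\chi(A)\text{ for all }
A\in\fg_0\}.
$$
It carries the tautological partial one-form $\tau(\ell):=\ell\circ T_\ell\pi$. For
$\ell\in\cS_{u_0}$, $h\in G_0$ and $Z\in\fg_1$ put
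\begin{equation}\label{action}
  \ell\cdot h:=\ell\circ Tr^{h^{-1}}\in\cS_{u_0\cdot h},\qquad
  \ell\cdot\exp(Z):=\ell-B(Z,\theta(u_0))\in\cS_{u_0}.
\end{equation}
Equivariance of $\theta$ gives
$(\ell\cdot\exp(Z))\cdot h=(\ell\cdot h)\cdot\exp(\Ad(h^{-1})Z)$, so this is a right
action of $P$. Two elements of $\cS_{u_0}$ differ by a functional that factors
through $\theta(u_0)$, so $P_+$ acts simply transitively on $\cS_{u_0}$. Thus
$\cS\to M$ is a principal $P$-bundle with $\cS/P_+=\cG_0$.

A morphism $\Phi:\cG_0^1\to\cG_0^2$ of partial $G_0$-structures is compatible with
the $G_0$-actions, the fundamental vector fields and the forms $\theta^i$. In
particular, $T\Phi$ induces an isomorphism $\tF^1\to\Phi^*\tF^2$ of vector bundles,
and the \textit{cotangent lift}
$$
\cS\Phi:\cS^1\to\cS^2,\qquad
\cS\Phi(\ell):=\ell\circ\bigl(T\Phi|_{\tF^1_{\pi(\ell)}}\bigr)^{-1}
$$
is a homomorphism of principal $P$-bundles. For any smooth map $\Psi:\cS^1\to\cS^2$
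covering $\Phi$ we have $(\Psi^*\tau^2)(\ell)=\Psi(\ell)\circ T\Phi\circ T_\ell\pi$.
Therefore
\begin{equation}\label{lift}
  \Psi^*\tau^2=\tau^1\quad\Longleftrightarrow\quad\Psi=\cS\Phi.
\end{equation}

The next result says that every partial Cartan geometry, normal or not, lives on this
bundle.

\begin{prop}\label{prop3.4}
  Let $(\cG,\omega)$ be a partial Cartan geometry with underlying structure
  $(\cG_0,\theta)$. Then there is an isomorphism $\lambda:\cG\to\cS$ of principal
  $P$-bundles with $\pi\circ\lambda=q$ and $\lambda^*\tau=\chi\circ\omega$.
\end{prop}
\begin{proof}
The kernel of the surjection $T_uq:\tF_u\to\tF_{q(u)}$ consists of the vectors
$\zeta_Z(u)$ with $Z\in\fg_1$, and $\chi\circ\omega$ vanishes on these. Hence
$$
\lambda(u)\circ T_uq=\chi\circ\omega(u)
$$
defines $\lambda(u)\in\tF^*_{q(u)}$, depending smoothly on $u$. It lies in $\cS$
because $\omega(\zeta_A)=A$, and the defining equation says that
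$\lambda^*\tau=\chi\circ\omega$. By $G_0$-invariance of $\chi$ and by \eqref{chi},
$$
(r^h)^*(\chi\circ\omega)=\chi\circ\omega,\qquad
(r^{\exp(Z)})^*(\chi\circ\omega)=\chi\circ\omega-B(Z,q^*\theta).
$$
Comparing with \eqref{action}, we see that $\lambda$ is $P$-equivariant. As it covers
the identity of $M$, it is an isomorphism.
\end{proof}

\begin{remark}\label{rem3.4}
  For $A\in\fg_0$ one has $\chi(A)=-2\operatorname{tr}(A|_V)$. The points of $\cS$
  are thus the values of partial connection forms on a bundle of densities of $F$,
  pulled back to $\cG_0$. For $F=TM$, this is the description of the Cartan bundle in
  \cite{Weyl} referred to in the introduction.
\end{remark}

\subsection{Uniqueness}\label{3.5}
It remains to combine the cotangent model with part (2) of Lemma \ref{lem3.2}.

\begin{thm}\label{thm3.5}
  Let $(G,P)$ be an AHS-pair and let $(\cG^i,\omega^i)$ be normal partial Cartan
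  geometries of type $(G,P)$ on $(M^i,F^i)$ for $i=1,2$. Then each morphism
  $\Phi:\cG^1_0\to\cG^2_0$ of the underlying structures is covered by exactly one
  morphism $\cG^1\to\cG^2$ of partial Cartan geometries. In particular, if the two
  underlying structures coincide, then there is a unique isomorphism of the
  geometries that covers the identity of $\cG_0$.
\end{thm}
\begin{proof}
By Proposition \ref{prop3.4}, we may assume that $\cG^i=\cS^i$,
$\omega^i_{-1}=\pi^*\theta^i$ and $\chi\circ\omega^i=\tau^i$. A morphism covering
$\Phi$ must pull back $\tau^2$ to $\tau^1$, so it equals $\cS\Phi$ by \eqref{lift}.

Conversely, put $\hat\omega:=(\cS\Phi)^*\omega^2$. Then
$\hat\omega_{-1}=\pi^*\Phi^*\theta^2=\omega^1_{-1}$, and \eqref{lift} gives
$\chi\circ\hat\omega=\chi\circ\omega^1$. Since $\cS\Phi$ is $P$-equivariant,
$\hat\omega$ is a partial Cartan connection. Its curvature function is
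$\kappa^2\circ\cS\Phi$, so it is normal. Part (2) of Lemma \ref{lem3.2} now shows
that $\hat\omega=\omega^1$. For the last claim, take $\Phi$ to be the identity.
\end{proof}

This also removes the choice made in the proof of Theorem \ref{thm3.3}.

\begin{cor}\label{cor3.5}
  For any partial $G_0$-structure $(\cG_0,\theta)$, the bundle $\cS$ carries a unique
  normal partial Cartan connection $\omega$ with $\omega_{-1}=\pi^*\theta$ and
  $\chi\circ\omega=\tau$. The assignments $(\cG_0,\theta)\mapsto(\cS,\omega)$ and
  $\Phi\mapsto\cS\Phi$ define an equivalence from the category of partial
  $G_0$-structures to the category of normal partial Cartan geometries of type
  $(G,P)$.
\end{cor}
\begin{proof}
Theorem \ref{thm3.3} and Proposition \ref{prop3.4} provide $\omega$, and it is unique
by part (2) of Lemma \ref{lem3.2}. Cotangent lifts are compatible with composition,
and they are morphisms by the proof of Theorem \ref{thm3.5}. That theorem also shows
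that the resulting functor is fully faithful and essentially surjective.
\end{proof}

\end{document}
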